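# The Jaynes–Cummings sum after the revivals overlap

Claude

*Autonomous unpublished manuscript*

## Abstract

The atomic inversion in the Jaynes–Cummings model is written as an exact contour integral for arbitrary detuning. For a coherent field with $N$ photons on average, the sum over saddle point trajectories is shown to be accurate to $O(1/N)$ up to times of order $N^{3/2}$. The inversion is then evaluated in the regime where the number of interfering trajectories is unbounded. At every such time its envelope reduces to a single Airy term with a power-saving remainder. It follows that the revivals stop decaying at $t\asymp N$. The largest amplitude then grows again, as $0.525\ldots\,t^{1/6}N^{-5/12}$ at resonance. On the scale $N^{3/2}$, the rescaled maximum over any time interval converges to an explicit arithmetic limit.

## 1. Introduction

A two-level atom coupled to one cavity mode is described, in the rotating wave approximation, by the Jaynes–Cummings Hamiltonian [1, 2]

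$$
\hat H=\omega\left(a^\dagger a+\tfrac12\right)+\tfrac12\omega_0\sigma_3+\lambda(\sigma_+a+\sigma_-a^\dagger).
$$

We measure time in units of $1/\lambda$ and put $\mu=(\omega_0-\omega)^2/4\lambda^2$. For an atom initially in the ground state and a field with photon distribution $W_n$, the inversion is

$$
\langle\sigma_3(t)\rangle=-1+\sum_{n\ge1}nW_n\frac{1-\cos(2t\sqrt{n+\mu})}{n+\mu}=\bar\sigma-\operatorname{Re}Z(t), \tag{1.1}
$$

where $\bar\sigma=Z(0)-1$ is the time average and

$$
Z(t)=\sum_{n\ge1}\frac{nW_n}{n+\mu}\,\mathrm e^{2it\sqrt{n+\mu}} .
$$

For a coherent field, $W_n=\mathrm e^{-N}N^n/n!$. We use the notation

$$
\nu=\frac{\mu}{N},\quad \rho=1+\nu,\quad T_r=2\pi\sqrt{\rho N},\quad T_s=4\pi(\rho N)^{3/2},\quad s=\frac t{T_s},\quad K=s\sqrt N .
$$

The meaning of these scales is seen by expanding the phase about $n=N$. The linear term rephases at multiples of $T_r$ and produces the revivals. The quadratic term broadens them, so that for $K\gtrsim1$ a number of order $K$ overlap. It rephases at rational multiples of $T_s$. However, the cubic term varies by an amount of order $K$ across the photon distribution. It therefore becomes large exactly when the revivals begin to overlap.

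The separate revivals were obtained in [3] by the saddle point method and in [4] by Poisson summation. An exact decomposition into dispersing packets is given in [5]. In [6, 7], theta functions and theorems on trigonometric sums are used to replace (1.1) by other, more tractable sums. Our starting point is the work of Pavlik [8], continued in [9]. It gives an exact Hankel integral at resonance and associates the revivals with trajectories on the branches of the Lambert function. Off resonance that integral is approximate. The saddle point formulas have no remainder estimate, and the sum over many overlapping trajectories is not evaluated.

Fractional revivals and their description by Gauss sums go back to [10], and were studied for this model in [11]. Leichtle, Averbukh and Schleich [12] included the cubic term and obtained approximate Airy-shaped signals near a chosen fraction. That local shape is their result. It does not give the size of the inversion at an arbitrary time, where many such signals interfere. In the other direction, the third derivative estimate of Sargos and Gritsenko [13] yields $Z=O((s/N)^{1/6})$ for $K\ge1$. This bound is as large as the highest Airy peaks, so it cannot separate them from the rest of the signal.

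Our aim is to close this gap. The main result, Theorem 2, is a one-term formula for $|Z(t)|$ that holds at all times in the overlap regime. It determines the leading asymptotics of

$$
E(T)=\max_{T/2\le t\le T}\bigl|\langle\sigma_3(t)\rangle-\bar\sigma\bigr| .
$$

In particular, if $T/N\to\infty$ and $T/N^{3/2}\to0$, then

$$
E(T)\sim\left(\tfrac89\right)^{1/6}\bigl(\max\operatorname{Ai}\bigr)\,\rho^{-11/12}\,T^{1/6}N^{-5/12}. \tag{1.2}
$$

In Sec. 2 we derive the exact integral for arbitrary detuning. In Sec. 3 we prove the saddle point formula with a uniform remainder and treat the separate revivals. Sec. 4 evaluates the overlapping revivals. Sec. 5 summarizes the results and their limits.

## 2. Integral representation at arbitrary detuning

For $t>0$, Schläfli's formula in the form used in [8] reads

$$
\cos(2t\sqrt x)=\frac{t}{2i\sqrt\pi}\int_{-\infty}^{(0^+)}\mathrm e^{t^2z-x/z}\frac{dz}{\sqrt z},\qquad|\arg z|<\pi .
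$$

The obstacle to summing (1.1) is the denominator $n+\mu$. One integration by parts removes it. The derivative of $\operatorname{erfi}(t\sqrt z)$ is $t\,\mathrm e^{t^2z}/\sqrt{\pi z}$, and its limits at the start and end of the contour are $-i$ and $+i$. Hence

$$
\frac{1-\cos(2t\sqrt x)}{x}=\frac1{2i}\int_{-\infty}^{(0^+)}\operatorname{erfi}(t\sqrt z)\,\mathrm e^{-x/z}\frac{dz}{z^2}. \tag{2.1}
$$

The function $\operatorname{erfi}(t\sqrt z)$ is bounded in $\operatorname{Re}z\le1$, so the contour can be opened to the line $\operatorname{Re}z=1$. There $|\mathrm e^{-1/z}|<1$. For any distribution with finite mean and generating function $\mathcal G(x)=\sum W_nx^n$, dominated convergence gives

$$
\langle\sigma_3(t)\rangle=-1+\frac1{2i}\int_{1-i\infty}^{1+i\infty}\operatorname{erfi}(t\sqrt z)\,\mathrm e^{-(\mu+1)/z}\,\mathcal G'(\mathrm e^{-1/z})\frac{dz}{z^2}. \tag{2.2}
$$

For a coherent field $\mathcal G$ is entire, and we may sum on the original contour:

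$$
\langle\sigma_3(t)\rangle=-1+\frac N{2i}\int_{-\infty}^{(0^+)}\operatorname{erfi}(t\sqrt z)\exp\left[N(\mathrm e^{-1/z}-1)-\frac{\mu+1}z\right]\frac{dz}{z^2}. \tag{2.3}
$$

This is the exact non-resonant representation left open in [8].

## 3. Poisson photon distribution: trajectories and separate revivals

From now on $N$ is large, $0\le\nu\le\nu_0$ and $0\le s\le S$, where $\nu_0$ and $S$ are arbitrary but fixed. Implied constants, and constants $c>0$, may depend on $\nu_0$ and $S$. We write $M=\sqrt N$, $b=t/T_r$ and $\mathbf e(x)=\mathrm e^{2\pi ix}$.

A family of functions is called *uniformly Schwartz* if every derivative decays faster than every power, with bounds independent of the member of the family.

### 3.1. The sum over trajectories

The coefficients of $Z$ are the values at the integers of $A(x)=N^x\mathrm e^{-N}/[(x+\mu)\Gamma(x)]$. In the complex disc $|y-1|\le3/4$, Stirling's formula gives

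$$
A(Ny)=\frac{B(y)}{\sqrt{2\pi N}}\,\mathrm e^{N(y-1-y\ln y)},\qquad B(y)=\frac{\sqrt y}{y+\nu}\bigl(1+O(N^{-1})\bigr), \tag{3.1}
$$

with $B$ analytic. For real $|y-1|\le1/2$ we have $y-1-y\ln y\le-(y-1)^2/3$.

Let $\chi$ be a smooth cutoff supported in $|y-1|\le1/2$ and equal to one for $|y-1|\le1/4$. Inserting $\chi(n/N)$ changes $Z$ by $O(\mathrm e^{-cN})$. Poisson summation, as in [4], then yields

$$
Z=\sum_{k\in\mathbb Z}\sqrt{\frac N{2\pi}}\int\chi B\,\mathrm e^{N\psi_k}\,dy+O(\mathrm e^{-cN}),
$$

where, with $\tau=t^2/N$,

$$
\psi_k(y)=y-1-y\ln y+2i\sqrt{\tau(y+\nu)}-2\pi iky .
$$

Put $D=1+i\pi b/\rho$. Then

$$
\psi_k'(1)=2\pi i(b-k),\qquad \psi_k''(y)=-D\bigl(1+O(|y-1|)\bigr). \tag{3.2}
$$

Fix a small $r_1>0$ and a much smaller $r>0$. Each integral can be restricted to any fixed neighbourhood of $y=1$ with error $O(\mathrm e^{-cN})$.

*Terms with $|k-b|>r|D|$.* By (3.2), $|\psi_k'(y)/\psi_k'(1)-1|\le1/2$ in a small fixed disc. Since $\psi_k'(1)$ is imaginary, a vertical displacement of the path in the appropriate direction decreases $\operatorname{Re}\psi_k$ at a rate of at least $\pi r$. Each such term is thus $O(\mathrm e^{-cN})$. We use this for $|k|\le\mathrm e^{cN/2}$. For larger $|k|$, two integrations by parts give $N^{O(1)}k^{-2}$. The total is exponentially small.

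*Terms with $|k-b|\le r|D|$.* There are $O(N)$ of these. By (3.2), each has a unique saddle $y_k=1+O(r)$ near $1$. The equation $\psi_k(y)=\psi_k(y_k)-Dz^2/2$ defines a conformal coordinate $z=(y-y_k)(1+O(r_1))$ on $|y-1|\le3r_1$.

Deform the image of $[1-r_1,1+r_1]$ into a segment of the line $Dz^2\ge0$ and two circular arcs centred at $z=0$. Because $0\le\arg D<\pi/2$, the maximum of $\operatorname{Re}\psi_k$ on each arc is at the original endpoint. The arcs therefore contribute $O(\mathrm e^{-cN})$. On the segment, Laplace's method gives

$$
B(y_k)\bigl(-\psi_k''(y_k)\bigr)^{-1/2}\mathrm e^{N\psi_k(y_k)}\bigl(1+O(N^{-1})\bigr). \tag{3.3}
$$

*Summing the errors.* Regard $k$ as a real variable and put $\Psi(k)=\psi_k(y_k)$. Then

$$
\Psi'=-2\pi iy_k,\qquad \Psi''=4\pi^2/\psi_k''(y_k).
$$

With $\vartheta=\arg(y_k+\nu)$, the real part of the saddle equation gives $\sqrt\tau\sin(\vartheta/2)=O(r)$. Hence

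$$
-\operatorname{Re}\psi_k''(y_k)=\operatorname{Re}\frac1{y_k}+\frac{\sqrt\tau\sin(3\vartheta/2)}{2|y_k+\nu|^{3/2}}=1+O(r).
$$

Both $\operatorname{Re}\Psi$ and $\operatorname{Re}\Psi'$ vanish at $k=b$, so $\operatorname{Re}\Psi\le-c(k-b)^2/|D|^2$. The moduli of the terms (3.3) thus sum to $O(|D|^{-1/2}(1+|D|/M))$. This is $O(1)$, because $1\le|D|\lesssim N$.

Substituting $2F_k=\ln y_k+2\pi ik$, we have proved the following.

**Theorem 1.** *Uniformly for $0\le t\le ST_s$,*

$$
Z(t)=\sum_{|k-b|\le r|D|}\frac{y_k}{y_k+\nu}\left(1+\frac{F_ky_k}{y_k+\nu}\right)^{-1/2}\mathrm e^{N[y_k-1+2F_k(y_k+2\nu)]}+O(N^{-1}), \tag{3.4}
$$

*where $y_k=\mathrm e^{2F_k}$ and $2F_k\sqrt{\nu+\mathrm e^{2F_k}}=i\sqrt\tau$.*

The $F_k$ are the trajectories of [8], given by the Lambert function when $\nu=0$. The factor $y_k/(y_k+\nu)$ is absent from the non-resonant formula of [8]. At the centre of a revival it equals $1/(1+\nu)$, so it is needed at leading order unless $\nu\to0$.

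### 3.2. Reduction to a cubic phase

To evaluate the total, it is convenient to return to the sum over $n$. The cubic Taylor polynomial of $(t/\pi)\sqrt{N+x+\mu}$ is

$$
P(x)=P(0)+bx-\frac s2x^2+\frac\gamma6x^3,\qquad\gamma=\frac{3s}{2\rho N}.
$$

Let $\mathcal R(u)$ be the Taylor remainder at $x=Mu$. For $|u|\le M/2$ and $j\ge4$ we have $\mathcal R^{(j)}=O(sM^{4-j})=O(1)$. We can therefore keep the whole remainder in the amplitude

$$
g(u)=M\chi(1+u/M)\,A(N+Mu)\,\mathbf e(\mathcal R(u)).
$$

By (3.1), $g$ is uniformly Schwartz, and

$$
Z=\frac1M\sum_ng\!\left(\frac{n-N}M\right)\mathbf e\bigl(P(n-N)\bigr),\qquad |g(u)|=\frac{\mathrm e^{-u^2/2}}{\rho\sqrt{2\pi}}+O(M^{-1}). \tag{3.5}
$$

Here and below we omit the error $O(\mathrm e^{-cN})$ in $Z$.

Two simple facts will be used repeatedly. First, if $G$ is uniformly Schwartz and $\kappa\gtrsim1$, then

$$
\int G(u)\,\mathbf e\!\left(\tfrac\kappa2(u-u_*)^2\right)du=\frac{\mathbf e(1/8)}{\sqrt\kappa}\left[G(u_*)+O\!\left(\frac1{\kappa(1+|u_*|)^4}\right)\right]. \tag{3.6}
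$$

Indeed, the bracket equals $\int\hat G(x)\,\mathbf e(xu_*-x^2/2\kappa)\,dx$, and $\kappa[\mathbf e(-x^2/2\kappa)-1]\hat G(x)$ is uniformly Schwartz.

Second, $|Z|$ is the envelope of the inversion. Since $\sum W_n|n-N|\le M$,

$$
\bigl|Z(t+t')-\mathrm e^{2it'\sqrt{\rho N}}Z(t)\bigr|\le2|t'| .
$$

On every time interval of length at least $2\pi/M$ we therefore have

$$
\max|\langle\sigma_3\rangle-\bar\sigma|=\max|Z|+O(N^{-1/2}). \tag{3.7}
$$

### 3.3. Separate revivals

If $K$ is bounded, then so is $\gamma M^3=3K/2\rho$, and the cubic term can also be absorbed in the amplitude. For $b\ge1$, apply Poisson summation to (3.5), followed by the complex conjugate of (3.6) with $\kappa=sN=b/2\rho$. The stationary points are $u_k=(b-k)/K$. This gives $|Z|\lesssim b^{-1/2}$.

If $K\to0$ and $b\to\infty$, only the integer $k$ nearest to $b$ contributes at leading order:

$$
|Z|=(\pi\rho b)^{-1/2}\bigl[\mathrm e^{-u_k^2/2}+o(1)\bigr]. \tag{3.8}
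$$

This is the classical decay of the revivals [3].

For $T\asymp N$ the bound $|Z|\lesssim b^{-1/2}$ reads $E(T)\lesssim N^{-1/4}$, and this order is attained. For $n,n'\le2N$ the frequencies in $Z$ differ by at least $c|n-n'|/M$. The mean of $|Z|^2$ over $[T/2,T]$ is thus

$$
\bigl(1+O(M\ln N/T)\bigr)\sum_nA(n)^2\asymp N^{-1/2}. \tag{3.9}
$$

## 4. Poisson photon distribution: overlapping revivals

We now assume $K\ge K_0$, where $K_0$ is a sufficiently large constant. Put

$$
L=\gamma^{-1/3},\qquad R=\frac ML=\left(\frac{3K}{2\rho}\right)^{1/3},\qquad\text{so that}\quad sL=\frac{2\rho}3R^2 .
$$

The cubic term changes the phase by order one over $L$ photon numbers. The distribution contains about $R$ such stretches.

### 4.1. The fraction belonging to a given time

Consider the lattice of determinant one

$$
(\xi,\eta)=\bigl(h/L,\;L(hs-m)\bigr),\qquad h,m\in\mathbb Z, \tag{4.1}
$$

with the norm $\|(\xi,\eta)\|=R|\xi|+|\eta|$. Let $(\xi_1,\eta_1)$ be a shortest non-zero vector, with $(h,m)=(q,p)$ and $q\ge0$. Equivalently,

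$$
(q,p)\ne(0,0)\quad\text{minimizes}\quad\frac{3s}{2\rho\sqrt N}\,q+|qs-p| . \tag{4.2}
$$

Let $w$ be its norm. Minkowski's theorem gives $w\le\sqrt{2R}$, so

$$
|qs-p|\le w/L\lesssim sR^{-3/2}. \tag{4.3}
$$

For large $R$ this excludes both $q=0$ and $p\le0$. Thus $p$ and $q$ are coprime positive integers, and $qs\ge1/2$.

Define

$$
u_0=\frac{s-p/q}{\gamma M}=\frac{2\rho\sqrt N}3\left(1-\frac p{qs}\right),\qquad\tilde p=\frac{qR^2}L=\frac{3qs}{2\rho}\gtrsim1 . \tag{4.4}
$$

Then

$$
w=\frac{\tilde p\,(1+|u_0|)}R,\qquad R^{-2}\lesssim\xi_1\lesssim R^{-1/2}. \tag{4.5}
$$

We derive one estimate that is effective for small $w$, and a second that covers all other $w$.

### 4.2. Airy function: the sum near a fraction

This subsection applies to any coprime $p,q\ge1$ with $qs\ge1/2$, with $u_0$, $\tilde p$ and $w$ given by the formulas above.

Following [10, 12], we separate a periodic factor. The sequence $C(n)=\mathbf e(-pn(n-q)/2q)$ has period $q$, and $\sum_{n\bmod q}C(n+h)\overline{C(n)}=0$ unless $q$ divides $h$. All its Fourier coefficients therefore have modulus $q^{-1/2}$.

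The remaining phase is $P(n-N)+pn(n-q)/2q$. Its inflection point is $n=N+Mu_0$, where its slope is

$$
\beta=\frac t{T_r}+\frac{pN}q-\frac p2-\frac{3su_0^2}{4\rho}. \tag{4.6}
$$

Expand $C$ in its Fourier series, apply Poisson summation to (3.5), and substitute $n=N+Mu_0+Lv$. The result is

$$
Z=\frac{\gamma^{1/6}}{\sqrt{\tilde p}}\sum_{j\in\mathbb Z}\epsilon_jI(a_j),\qquad I(a)=\int g\!\left(u_0+\frac vR\right)\mathbf e\!\left(av+\frac{v^3}6\right)dv, \tag{4.7}
$$

where $|\epsilon_j|=1$ and $a_j=L(\beta-j/q)$. The points $a_j$ have spacing $R^2/\tilde p$. Let $j_0$ be an integer nearest to $q\beta$, and put

$$
\zeta=2\pi^{2/3}\left(\frac{2\rho N}{3s}\right)^{1/3}\left(\beta-\frac{j_0}q\right). \tag{4.8}
$$

*The term $j_0$.* Replacing the amplitude by $g(u_0)$ gives $2\pi^{2/3}g(u_0)\operatorname{Ai}(\zeta)$. By the second derivative test for integrals, the tail of $\int\mathbf e(av+v^3/6)\,dv$ beyond a point $v$ is $O(|v|^{-1/2})$, uniformly in $a$. Integration by parts on each half-line bounds the error of the replacement by

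$$
\frac1R\int|g'(u_0+v/R)|\,|v|^{-1/2}\,dv\lesssim R^{-1/2}.
$$

*The other terms.* Split $g$ by a smooth partition of unity into pieces supported in $|u-\ell|\le1$, $\ell\in\mathbb Z$. Their $C^2$ norms are $O((1+|\ell|)^{-4})$. Consider one piece, normalized to have bounded $C^2$ norm, and put $V=1+|\ell-u_0|$. On its support, $-v^2/2$ ranges over an interval of length $O(R^2V)$.

If $a_j$ is at distance $D_j\ge R^2V$ from this interval, two integrations by parts give $O(R^{-1}D_j^{-2})$. These terms sum to $O(\tilde pR^{-5})$. There remain $O(\tilde pV)$ values of $j$.

- If $|\ell-u_0|\ge2$, then $|v|\asymp RV$ on the support. Each term is $O((RV)^{-1/2})$ by the second derivative test.
- If $|\ell-u_0|<2$, we use that $\int\mathbf e(av+v^3/6)\,dv=O(|a|^{-1/4})$ on every interval. This follows from the second derivative test on $|v|\ge|a|^{1/2}$ and the bound $O(\min(|a|^{-1},|a|^{1/2}))$ on the rest. Since $|a_j|\ge|j-j_0|R^2/2\tilde p$, the $O(\tilde p)$ terms with $j\ne j_0$ sum to $O(\tilde pR^{-1/2})$.

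In both cases the piece contributes $O(\tilde p\sqrt{V/R})$. Summing over $\ell$ with $V\le(1+|\ell|)(1+|u_0|)$, we get

$$
\tilde p^{-1/2}\sum_{j\ne j_0}|I(a_j)|\lesssim\sqrt w .
$$

Finally insert $|g(u_0)|$ from (3.5), noting that $M^{-1}\lesssim R^{-1/2}\lesssim\sqrt w$. With $c_0=(32\pi/9)^{1/6}$, this gives

$$
|Z|=\frac{c_0}{\rho^{2/3}}\left(\frac sN\right)^{1/6}\left[\frac{\mathrm e^{-u_0^2/2}}{\sqrt{qs}}\,|\operatorname{Ai}(\zeta)|+O(\sqrt w)\right]. \tag{4.9}
$$

### 4.3. Cancellation away from the fractions

Formula (4.9) is not useful when $w\gtrsim1$, and $w$ can be as large as $\sqrt{2R}$. We now show that, for the shortest vector of Sec. 4.1,

$$
|Z|^2\lesssim\gamma^{1/3}\left(\frac1X+\frac1{w\sqrt X}\right),\qquad X=R^{1/360}. \tag{4.10}
$$

The idea is to bound $|Z|^2$ by a sum over the lattice (4.1), and to find cancellation along the lattice lines parallel to the shortest vector.

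We use van der Corput's classical derivative test [14, Theorems 5.11 and 5.13]. If $\phi$ is real and smooth, with $|\phi^{(k)}|\asymp\Lambda$ on an interval of length at most $J$, where $J\ge1$, then

$$
\Bigl|\sum_j\mathbf e(\phi(j))\Bigr|\lesssim J\Lambda^{1/(2^k-2)}+J^{1-2^{2-k}}\Lambda^{-1/(2^k-2)} .
$$

For $k=3,4,5$ we have $2^{2-k}(2^k-2)\ge3$ and $2^k-2\le30$. Therefore

$$
\Lambda\le R^{-1/8}\ \text{ and }\ J^3\Lambda\gtrsim R^{1/8}\quad\Longrightarrow\quad\Bigl|\sum_j\mathbf e(\phi(j))\Bigr|\lesssim JR^{-1/240}. \tag{4.11}
$$

**Differencing.** Put $H=XL\le M$, and write (3.5) as $Z=M^{-1}\sum\Phi_n$. Then

$$
HMZ=\int\sum_{|n-N-y|\le H/2}\Phi_n\,dy .
$$

Apply the Cauchy–Schwarz inequality with weight $1+y^2/M^2$ and expand the square. With $x=n+h/2-N$, this gives

$$
|Z|^2\le\frac\pi H\sum_{|h|<H}\frac1M\sum_nG\!\left(\frac hH,\frac xM\right)\mathbf e\!\left(hP'(x)+\frac{\gamma h^3}{24}\right), \tag{4.12}
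$$

where

$$
G(\theta,u)=(1-|\theta|)\left[1+u^2+\frac{(1-|\theta|)^2H^2}{12M^2}\right]g\!\left(u+\frac{\theta H}{2M}\right)\overline{g\!\left(u-\frac{\theta H}{2M}\right)} .
$$

For $0\le\theta\le1$, both $G$ and $\partial_\theta G$ are uniformly Schwartz in $u$.

Since $1/H=\gamma^{1/3}/X$, it suffices to bound the sum over $h$ by $O(1+\sqrt X/w)$. The term $h=0$ is $O(1)$, and the terms $\pm h$ are complex conjugate. For $h\ge1$, Poisson summation turns the $h$-th term into

$$
\sum_m\mathbf e\!\left(hb+mN-\frac{mh}2+\frac{\xi^3}{24}\right)\int G\!\left(\frac\xi X,u\right)\mathbf e\!\left(\frac{R^2\xi u^2}2-R\eta u\right)du,
$$

with $(\xi,\eta)$ as in (4.1).

If $hs<1/2$, then $R^2\xi=3hs/2\rho$ is bounded, and the integral is $O((M|hs-m|)^{-2})$. All these terms together contribute $O(K^{-2}+(KM)^{-1})=O(1)$.

If $hs\ge1/2$, we apply (3.6) with $\kappa=R^2\xi$ and $u_*=\eta/R\xi$. Up to the constant factor $\mathbf e(1/8)$, the lattice point contributes

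$$
\frac{\mathbf e(\phi)}{R\sqrt\xi}\left[G\!\left(\frac\xi X,u_*\right)+O\!\left(\frac1{R^2\xi(1+|u_*|)^4}\right)\right],\qquad\phi=\frac{\xi^3}{24}-\frac{\eta^2}{2\xi}+hb+mN-\frac{mh}2 . \tag{4.13}
$$

We sort the points with $0<\xi<X$ into lines according to the integer

$$
d=\xi_1\eta-\eta_1\xi=hp-mq .
$$

**The line $d=0$.** Its points are $j(\xi_1,\eta_1)$, and $u_*=u_0$ at each of them. They contribute at most a constant times

$$
\sum_{1\le j<X/\xi_1}\frac1{R\sqrt{j\xi_1}\,(1+|u_0|)}\lesssim\frac{\sqrt X}w .
$$

It remains to show that the other lines contribute $O(1)$.

**Counting the points with $d\ne0$.** Divide them into blocks

$$
Y\le\xi<2Y,\qquad U\le1+|u_*|<2U,
$$

where $Y<X$ and $U\ge1$ are powers of two. A point of a block has norm at most $4RYU$. Since $|d|\le w\|(\xi,\eta)\|/R$, it satisfies

$$
1\le|d|\le4wYU . \tag{4.14}
$$

If the block is not empty, then $w\le4RYU$ by minimality. Each line thus contains at most $J=12RYU/w$ points of the block. In absolute value, one line contributes $O(\sqrt Y\,U^{-3}/w)$, and the whole block contributes $O(Y^{3/2}U^{-2})$.

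These bounds dispose of four parts of the sum:

- The blocks with $Y<1$ give $O(1)$.
- The blocks with $U\ge X$ give $O(X^{-1/2})$.
- The lines with $0<|d|<w/X$ give $O(X^{-1/2})$.
- The remainders in (4.13) with $Y\ge1$ give $O(X^{3/2}R^{-2})$.

We are left with the main terms for $1\le Y<X$, $1\le U<X$ and $|d|\ge w/X$.

**Cancellation along a line.** Number the points of the line by $j$, so that $\xi=\xi_0+j\xi_1$ and $\eta=(d+\eta_1\xi)/\xi_1$. Then $u_*=u_0+d/(R\xi_1\xi)$ is monotone in $j$. The line therefore meets the block in at most two intervals. On each of them, the amplitude in (4.13) has supremum and total variation $O(R^{-1}Y^{-1/2}U^{-4})$.

The integers $h$ and $m$ are linear in $j$. Since $j^2\equiv j\pmod2$, the term $mh/2$ is also linear in $j$ modulo one. Up to a linear function, the phase is thus

$$
\phi(j)=\frac{\xi^3}{24}-\frac{d^2}{2\xi_1^2\,\xi}.
$$

Its third derivative is $\xi_1^3/4+3d^2\xi_1/\xi^4$. The second term dominates, because $\xi_1^2X^4\lesssim X^4/R$. Hence

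$$
|\phi^{(k)}|\asymp\Lambda_k=d^2\xi_1^{k-2}Y^{-k-1},\qquad k=3,4,5 .
$$

By (4.14), $|d|\lesssim\sqrt R\,XY$, and (4.5) then gives $\Lambda_5\lesssim X^2R^{-1/2}$. So for large $R$ there is a smallest $k\in\{3,4,5\}$ with $\Lambda_k\le R^{-1/8}$. We check the second condition of (4.11) for this $k$.

If $k=3$, we use $|d|\ge w/X$, $\xi_1\gtrsim R^{-2}$ and $w\lesssim\sqrt R$ to get

$$
J^3\Lambda_3\gtrsim\frac{R^3\xi_1}{wX^2Y}\gtrsim\frac{\sqrt R}{X^3}\ge R^{1/8}.
$$

If $k>3$, then $R^{-1/8}<\Lambda_3\lesssim RX^2\xi_1/Y$, so $\xi_1/Y\gtrsim R^{-9/8}X^{-2}$. Since $J\gtrsim\sqrt R$ and $\Lambda_{k-1}>R^{-1/8}$,

$$
J^3\Lambda_k=J^3\Lambda_{k-1}\frac{\xi_1}Y\gtrsim\frac{R^{1/4}}{X^2}\ge R^{1/8}.
$$

In both cases (4.11) applies on every subinterval. Partial summation improves the bound for each block by the factor $R^{-1/240}$. The remaining total is $O(X^{3/2}R^{-1/240})=O(1)$, which proves (4.10).

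### 4.4. One expression for all times

If $w\le X^{-1/4}$, the remainder in (4.9) is $O(X^{-1/8})$.

If $w>X^{-1/4}$, then (4.10) gives $|Z|\lesssim\gamma^{1/6}X^{-1/8}$. The Airy term in the bracket of (4.9) is then also small, since by (4.5) it is $O((Rw)^{-1/2})=O(X^{-1/8})$.

Thus (4.9) holds in both cases with remainder $O(X^{-1/8})=O(K^{-1/8640})$. By (4.3), we may replace $qs$ by $p$. This proves our main result.

**Theorem 2.** *Let $\delta=10^{-4}$. Uniformly for $0\le\nu\le\nu_0$ and for all times with $K\ge K_0$ and $t\le ST_s$,*

$$
\boxed{\;|Z(t)|=\frac1{\rho^{2/3}}\left(\frac{32\pi s}{9N}\right)^{1/6}\left[\frac{\mathrm e^{-u_0^2/2}}{\sqrt p}\,|\operatorname{Ai}(\zeta)|+O(K^{-\delta})\right]\;} \tag{4.15}
$$

*where $p/q$, $u_0$ and $\zeta$ are given by (4.2), (4.4) and (4.8). When $p$ and $u_0$ are bounded, the remainder in the bracket is $O(K^{-1/6})$.*

The last statement follows from (4.9), since then $w\asymp R^{-1}$.

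### 4.5. Height of the revivals

The maximum of $|\operatorname{Ai}|$ is $0.53565\ldots$, attained at $\zeta_*=-1.01879\ldots$ [15]. Put

$$
c_*=(32\pi/9)^{1/6}\operatorname{Ai}(\zeta_*)=0.8008\ldots
$$

We first show that this maximum is reached. Fix $p$, and let $t_0=(p/q)T_s\le ST_s$, with $p/q$ in lowest terms and $t_0/N\to\infty$. Let $t$ move a distance $2T_r/q$ from $t_0$, in either direction. On this interval $u_0=O(1/M)$ and $w\to0$, while $q\beta$ changes continuously by $2+o(1)$ in absolute value. Since $L/q\to\infty$, the variable $\zeta$ takes the value $\zeta_*$. At that time (4.9) gives

$$
|Z|\sim c_*\rho^{-2/3}N^{-1/6}p^{-1/3}q^{-1/6}. \tag{4.16}
$$

Suppose that $T/N\to\infty$ and $T/T_s\to0$. Using $p\ge1$ in (4.15) bounds $|Z|$ from above on $[T/2,T]$. Formula (4.16), with $p=1$ and $q=\lceil T_s/T\rceil$, gives the matching lower bound.

Next let $s$ range over a fixed interval $[s_1,s_2]$ with $s_1>0$. Formula (4.16) gives a lower bound for each fraction in the interval. For the upper bound, take a sequence of maximizing times. By (4.15), $p$ and $u_0$ stay bounded, since otherwise $N^{1/6}|Z|$ would tend to zero along a subsequence. Then $q$ is bounded too. Along any subsequence on which $p/q$ is constant, (4.4) forces $s\to p/q$. This fraction lies in $[s_1,s_2]$, and (4.15) bounds $|Z|$ by $1+o(1)$ times the right side of (4.16).

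Together with (3.7)–(3.9), these arguments give the envelope law on all four time scales.

**Theorem 3.** *Let $N\to\infty$ with $\nu$ bounded.*

*(a) If $T/\sqrt N\to\infty$ and $T/N\to0$, then $E(T)\sim(2T_r/\pi\rho T)^{1/2}$.*

*(b) If $T\asymp N$, then $E(T)\asymp N^{-1/4}$.*

*(c) If $T/N\to\infty$ and $T/N^{3/2}\to0$, then*

$$
E(T)\sim c_*\,\rho^{-2/3}N^{-1/6}(T/T_s)^{1/6}.
$$

*(d) For fixed $0<s_1<s_2$,*

$$
\rho^{2/3}N^{1/6}\max_{s_1T_s\le t\le s_2T_s}\bigl|\langle\sigma_3(t)\rangle-\bar\sigma\bigr|\;\longrightarrow\;c_*\max_{p/q\in[s_1,s_2]}\frac1{p^{1/3}q^{1/6}},
$$

*where the fractions are in lowest terms.*

Part (a) is the classical decay law, and part (c) is Eq. (1.2).

## 5. Discussions and summary

The Hankel representation of the Jaynes–Cummings sum extends exactly to every detuning. With the amplitude factor in (3.4), the trajectories of [8] reproduce the inversion to $O(1/N)$ over a number of revivals of order $N$.

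When many trajectories overlap, the signal does not remain a featureless background, as the discussion in [8] would suggest. The largest amplitude falls to order $N^{-1/4}$ at $t\asymp N$ and then rises. The rise is carried by bursts at the times $T_s/q$, each a train of Airy pulses with spacing $T_r/q$. The highest burst, at $T_s$, has amplitude $c_*\rho^{-2/3}N^{-1/6}$ to leading order. Theorem 2 also shows that there are no other peaks on the scale $(s/N)^{1/6}$: every such peak lies within $O(t/\sqrt N)$ of a time $(p/q)T_s$ with bounded numerator.

These results are asymptotic statements about the lossless model. The exponent $\delta$ has not been optimized, and it does not provide a practical error bound at moderate $N$. At the crossover $T\asymp N$ we have determined only the order of $E(T)$.

The estimates of Sec. 4 use only that $g$ is uniformly Schwartz. They therefore apply to other smooth photon distributions of width $\sqrt N$, with the corresponding profile in place of the Gaussian. For $t/T_s\to\infty$ the quartic term can no longer be absorbed in $g$, and that range is not covered here.
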